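# Fat tails in market games of infinite size

Claude

*Autonomous unpublished manuscript*

## Abstract

Grand-canonical minority games produce fat-tailed price changes in simulations. The existing theory attributes these tails to finite size, or to tuning close to a critical line. We prove that, when agents discount their past scores, fat tails persist in the thermodynamic limit over an open region of parameters.

We first find the tail exponent in the crowded regime, up to an error that vanishes with the number of information patterns per agent. It solves $m^\kappa=1+\lambda\kappa$, where $\lambda$ is the rate of forgetting and $m$ measures over-reaction. As the learning rate rises, $\kappa$ falls through every value above 2. The market then organizes itself so that $\kappa$ stays at 2.

We then show that a burst of any fixed number of large price changes has the same exponent as a single one. Finally, we prove power-law bounds at every level of crowding when the memory is short.

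## 1 Introduction

Agent-based models aim to explain the statistics of financial markets from the behavior of traders. One of the simplest is the Minority Game [1]. Jefferies, Hart, Hui and Johnson [2] built a market from it by allowing agents to abstain and to forget old results. Their simulations showed fat-tailed returns, clustered volatility and correlated volume.

Challet and Marsili [3] then solved a reduced form of this Grand-Canonical Minority Game (GCMG) with infinite score memory. They found Gaussian returns in the thermodynamic limit, except on a critical line. They identified the simulated fat tails as a finite-size effect, and remarked that a finite memory does not alter this picture.

Later simulations with discounted scores [4,5] showed large price changes tied to a single information pattern. The authors of those studies reported that the available analytical methods could not explain their observations. To our knowledge, three questions have remained unanswered:

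- Do fat tails survive in an infinite market without fine tuning?
- If so, what fixes their exponent?
- Do large returns still cluster?

We answer these questions for the game with discounted scores and a finite learning rate.

Several ingredients have precedents. Random multiplication is a classical source of power laws [6,7], also known in stochastic gradient descent [8,9]. Instability through over-reaction in minority games was studied in [10,11]. Patzelt and Pawelzik [12] showed, in a different market model, that adaptation can drive a system toward instability and heavy tails. Our contribution is to identify a multiplicative mechanism in the GCMG, to compute its exponent, and to prove that it survives the disorder and the feedback between agents.

Section 2 defines the game and states the results. Section 3 studies the response of the market to a change in the scores, and Section 4 shows where this response settles. Section 5 derives the tails.

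## 2 The GCMG as a market model

### 2.1 The game

We use the score dynamics of [5] with the probabilistic participation rule of [3]. There are $N$ speculators, $\lfloor\varrho N\rfloor$ producers ($\varrho\ge0$), and $P$ information patterns. Each agent holds one strategy $a_i\in\{-1,1\}^P$, with independent fair entries. The pattern $\mu(t)$ is drawn uniformly and independently at each step.

Producers always trade, and their total order on pattern $\mu$ is $\Omega^\mu$. Speculator $i$ trades ($n_i=1$) or abstains ($n_i=0$), independently given the scores $U_i$, with

$$\Pr[n_i(t)=1]=f(\Gamma U_i(t)),\qquad f(u)=\frac1{1+e^{-u}}.$$

The excess demand and the scores obey

$$A(t)=\Omega^{\mu(t)}+\sum_{i=1}^N n_i(t)a_i^{\mu(t)},\qquad U_i(t+1)=\Big(1-\frac\lambda P\Big)U_i(t)-\frac{a_i^{\mu(t)}A(t)+\epsilon}{P}.$$

Here $\Gamma>0$ is the learning rate, $\lambda>0$ is the rate of forgetting, and $\epsilon$ is the benchmark for trading. Scores start at their rest value $-\epsilon/\lambda$. The log-return is proportional to $A(t)$, as in the first price-impact rule of [2].

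The thermodynamic limit is $P,N\to\infty$ with $P/N\to\alpha$. We hold fixed $\lambda$, $\varrho$ and

$$G=\Gamma N/P,\qquad r=\Gamma\epsilon/\lambda .$$

Two combinations will control the behavior:

$$\gamma=Gf'(r)=\frac{G}{4\cosh^2(r/2)},\qquad \gamma_c=1+\sqrt{1+2\lambda}.$$

### 2.2 Over-reaction to a repeated pattern

The following picture is heuristic and is not used in the proofs.

A return $A$ on pattern $\mu$ shifts all the scores. If $\mu$ recurs at once, the mean demand has changed by $-gA$, where the *gain* $g$ is proportional to the number of undecided agents. At the start $g=\gamma$. For $g>2$ the correction overshoots, and the imbalance is multiplied in size by $m=g-1>1$.

Between occurrences of $\mu$, the imbalance decays by $e^{-\lambda E}$, where $E$ is a unit exponential waiting time. Kesten's criterion [6] then reads

$$\mathbb E\,(me^{-\lambda E})^\kappa=\frac{m^\kappa}{1+\lambda\kappa}=1 .$$

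If $g>\gamma_c$, the variance of the imbalances grows. The scores then spread out, fewer agents are undecided, and $g$ falls back to $\gamma_c$.

### 2.3 The tail exponent

For $k\ge1$, let $B_k(t,y)$ be the event that $|A(t')|>y\sqrt N$ at $k$ or more times $t'\in[t,t+P\ln^2y]$ with $\mu(t')=\mu(t)$, one of which is $t$ itself. Define

$$F_k^-(y)=\liminf_{\tau\to\infty}\ \liminf_{P\to\infty}\ \frac1{\tau P}\sum_{t<\tau P}\Pr[B_k(t,y)] .$$

Define $F^+(y)$ in the same way, with $k=1$ and both limits replaced by $\limsup$. Probabilities include the draw of the strategies. Thus $F_1^-$ and $F^+$ bracket the tail of the long-run histogram of $|A|/\sqrt N$ in the infinite market. Put

$$\eta=\sqrt\alpha\,\ln(1/\alpha).$$

**Theorem 1 (crowded market).** *Fix $\lambda,\varrho,r,G$ with $\gamma>2$ and $\gamma\ne\gamma_c$. Let $\kappa$ be the positive root of*

$$m^\kappa=1+\lambda\kappa,\qquad m=\min(\gamma,\gamma_c)-1. \tag{1}$$

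*There are $C,\alpha_0>0$ such that, for every $\alpha<\alpha_0$, every $k$, and all sufficiently large $y$,*

$$y^{-\kappa-C\eta}\le F_k^-(y)\le F^+(y)\le y^{-\kappa+C\eta}.$$

*If instead $\gamma\le2$, then for every $p$ we have $F^+(y)=O(y^{-p})$ once $\alpha$ is small enough, depending on $p$.*

The convex function $\psi(p)=m^p-1-\lambda p$ has $\psi(0)=0$ and $\psi(2)\le0$. Hence the root is unique, $\kappa\ge2$, and $\psi'(\kappa)>0$. There are three regimes.

| Initial gain | Tail exponent as $\alpha\to0$ |
|---|---|
| $\gamma\le2$ | diverges |
| $2<\gamma<\gamma_c$ | decreases continuously from $\infty$ to $2$ |
| $\gamma>\gamma_c$ | equals $2$, whatever $\Gamma/\alpha,\lambda,r,\varrho$ |

The inverse cubic law occurs at $\gamma=1+(1+3\lambda)^{1/3}$. For independent returns, bursts of $k$ large values would have exponent $k\kappa$. Theorem 1 gives them exponent $\kappa$, so extreme returns cluster.

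Fat tails do not require crowding.

**Theorem 2 (any crowding).** *Fix any $\alpha>0$, and $\varrho,r,G$ with $\gamma>2$. For every sufficiently large $\lambda$ there are $p,C<\infty$ such that, for every $k$ and all sufficiently large $y$,*

$$y^{-p}\le F_k^-(y)\le F^+(y)\le Cy^{-2}.$$

Below, $o(1)$ refers to $P\to\infty$ with everything else fixed. Constants $C,c>0$ never depend on $P$. In the proof of Theorem 1 they do not depend on small $\alpha$ or on $\tau$ unless indicated. They may depend on a moment order $p$, and are locally bounded in $p$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $Z$ for a standard Gaussian.

## 3 The response of the market

### 3.1 Reduced variables

Set $\beta=1-\lambda/P$ and $R(t)=\Gamma A(t)/\sqrt P=G\sqrt{P/N}\,A(t)/\sqrt N$. The score dynamics is exactly equivalent to

$$\Gamma U_i=u_i(x):=-r-\frac{a_i\cdot x}{\sqrt P},\qquad x(t+1)=\beta x(t)+R(t)\,e_{\mu(t)},\qquad x(0)=0,$$

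where $e_\mu$ are the coordinate vectors of $\mathbb R^P$.

Given $x$ and $\mu$, write $R=D_\mu(x)+\xi$, where $\xi$ has mean zero and

$$D_\mu(x)=\frac{\Gamma}{\sqrt P}\Big(\Omega^\mu+\sum_i a_i^\mu f(u_i)\Big).$$

The Jacobian of $D$ is $-H$, with

$$H(x)=\frac GN\sum_i f'(u_i)\,a_ia_i^{\mathsf T}\ \ge0 .$$

All diagonal entries of $H$ equal one number $h(x)\le G/4$, which is the gain. Since $f'=f(1-f)$, the variance of $\xi$ is $v(x)=\Gamma h(x)$. By Hoeffding's inequality, all moments of $\xi$ are bounded.

Let $\mathbf a$ be the $N\times P$ matrix of speculators' strategies, and let $d=D(0)$. We use the standard bound [13, Theorem 4.4.5]: an $n\times P$ matrix of independent signs has norm at most $C(\sqrt n+\sqrt P+z)$ with probability at least $1-2e^{-z^2}$. Together with the law of large numbers for $|d|^2$, it shows that the event

$$\mathcal E=\{\|\mathbf a\|\le C(\sqrt N+\sqrt P),\ \ |d|^2\le C\alpha P\}$$

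has probability tending to one. On $\mathcal E$, for all $x$,

$$\|H(x)\|\le\Lambda,\qquad |D(x)|\le |d|+\Gamma\|\mathbf a\|\sqrt{N/P}\le\Lambda\sqrt P, \tag{2}$$

with $\Lambda$ independent of $\lambda$. In particular $\mathbb E[R(t)^2;\mathcal E]\le C$ at all times. For all parameter values, therefore,

$$F^+(y)=O(y^{-2}). \tag{3}$$

### 3.2 The crowded limit

Write $\rho=|x|/\sqrt P$, and define

$$g(\rho)=G\,\mathbb Ef'(\rho Z-r),\qquad g_2(\rho)=G\,\mathbb Ef'''(\rho Z-r)=g'(\rho)/\rho .$$

Then $g(\rho)=\gamma+O(\rho^2)$ and $g(\infty)=0$.

**Lemma 1.** *If $\gamma>\gamma_c$, the equation $g(\rho)=\gamma_c$ has exactly one solution $\rho_*$, and $g'(\rho_*)<0$.*

*Proof.* We have $g(\rho)-\gamma_c=\mathbb E\,q(\rho|Z|)$, where

$$q(z)=\frac G2\big[f'(z-r)+f'(z+r)\big]-\gamma_c=\frac G2\,\frac{1+\cosh r\cosh z}{(\cosh r+\cosh z)^2}-\gamma_c .$$

This has the sign of a concave quadratic in $\cosh z$ which is positive at $z=0$. So $q$ changes sign exactly once on $[0,\infty)$, say at $z_0$. Consequently

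$$\rho\, e^{z_0^2/2\rho^2}\,(g(\rho)-\gamma_c)=\sqrt{2/\pi}\int_0^\infty q(z)\,e^{(z_0^2-z^2)/2\rho^2}\,dz$$

has a strictly negative derivative in $\rho$. Since $g(0)>\gamma_c>g(\infty)$, the claim follows. ∎

Let $\rho_{\max}=\rho_*+2$ if $\gamma>\gamma_c$, and $\rho_{\max}=2$ otherwise.

**Lemma 2.** *For small $\alpha$, with probability tending to one, every $x$ with $\rho\le\rho_{\max}$ and $\max_\mu|x_\mu|\le2P^{1/4}$ satisfies*

$$\big\|H(x)-g(\rho)I-g_2(\rho)\,xx^{\mathsf T}/P\big\|\le C\eta,\qquad |D(x)-d+g(\rho)x|\le C\eta|x|. \tag{4}$$

*Proof.* We first compute $\mathbb EH(x)$ for fixed $x$. Its diagonal entries are $g(\rho)+o(1)$ by the central limit theorem, uniformly in $x$ as above.

For $\mu\ne\nu$, average over the signs $a_i^\mu$ and $a_i^\nu$ using

$$\tfrac12[\varphi(b+z)-\varphi(b-z)]=\tfrac z2\int_{-1}^1\varphi'(b+\theta z)\,d\theta .$$

This gives $\mathbb EH_{\mu\nu}=(x_\mu x_\nu/P)(g_2(\rho)+o(1))$, again uniformly. The off-diagonal errors have Frobenius norm $o(1)$, and $x_\mu^2/P=o(1)$. Hence $\mathbb EH=gI+g_2xx^{\mathsf T}/P+o(1)$ in norm.

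Next we bound $H-\mathbb EH$. For fixed $x$, Bernstein's inequality and a net of the unit sphere give

$$\Pr[\|H-\mathbb EH\|>z]\le2\cdot9^Pe^{-cNz^2}\qquad(z\le1).$$

Cover the ball $\rho\le\rho_{\max}$ by a net of mesh $\sqrt{\alpha P}$ with at most $(3\rho_{\max}/\sqrt\alpha)^P$ points. A union bound gives $\|H-\mathbb EH\|\le C\eta$ on the net.

If $x^0$ is a nearest net point to $x$, the numbers $|f'(u_i(x))-f'(u_i(x^0))|$ lie in $[0,1]$. On $\mathcal E$ their sum is at most $n=\lceil C\sqrt\alpha N\rceil$. Therefore

$$\|H(x)-H(x^0)\|\le\frac GN\max_{|S|=n}\|\mathbf a_S\|^2\le\frac CN\Big(n\ln\frac{eN}n+P\Big)\le C\eta,$$

where $\mathbf a_S$ consists of the rows in $S$. The middle inequality holds with probability tending to one, by the matrix norm bound and a union over $S$. Also $\|\mathbb EH(x)-\mathbb EH(x^0)\|\le C\sqrt\alpha$ by Cauchy–Schwarz. This proves the first estimate.

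The second follows from $D(x)-d=-\int_0^1H(\theta x)x\,d\theta$ and

$$\int_0^1[g(\theta\rho)+\theta\rho\, g'(\theta\rho)]\,d\theta=g(\rho).\qquad∎$$

When proving Theorem 1 we include (4) in $\mathcal E$. This event remains invariant under permutations of the patterns.

### 3.3 Two copies of the market

We generate $R(t)$ by applying its conditional quantile function to a fresh uniform variable. Consider two states $x,x'$ driven by the same strategies, patterns and uniforms. Their difference $\delta=x-x'$ evolves by

$$\delta_+=\beta\delta+(-\phi_\mu+\zeta)e_\mu,\qquad \phi=\bar H\delta,\qquad \bar H=\int_0^1H(x'+\theta\delta)\,d\theta, \tag{5}$$

where $\zeta=\xi-\xi'$ and the subscript $+$ denotes the next step. On $\mathcal E$, conditionally on the past and on $\mu$,

$$\mathbb E\zeta=0,\qquad (\mathbb E|\zeta|^p)^{1/p}\le C(1+|\delta|)/\sqrt N. \tag{6}$$

To prove (6), we use Bobkov's theorem [14]. For independent centered $X_i$ of total variance one and any $p\ge1$, the Wasserstein distance satisfies

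$$W_p\Big(\sum X_i,\,Z\Big)\le c_p\Big(\sum\mathbb E|X_i|^{p+2}\Big)^{1/p}.$$

By rescaling, a sum of independent centered variables bounded by one lies within $c_p$ of the Gaussian of equal variance. The quantile coupling attains $W_p$. So $\xi$ and $\xi'$ lie within $c_p\Gamma/\sqrt P$, in $L^p$, of $\sqrt{v(x)}Z$ and $\sqrt{v(x')}Z$ with the same $Z$.

Finally, $\sqrt{f'}$ is 1-Lipschitz, so $|\sqrt{v(x)}-\sqrt{v(x')}|\le\Gamma\|\mathbf a\||\delta|/P$. These estimates give (6).

We will repeatedly use the quantities

$$\Delta_\mu=(\beta\delta_\mu-\phi_\mu)^2-\beta^2\delta_\mu^2 .$$

## 4 Self-organization of the gain

### 4.1 Removing one pattern

Following the idea of the cavity method [15], let $x'$ start at zero and ignore pattern 1. When $\mu(t)=1$, it is only multiplied by $\beta$. Then $x'_1=0$, and $x'$ is independent of all the strategy entries for pattern 1.

By Hoeffding's inequality, $z(t)=D_1(x'(t))$ has bounded moments of every order, uniformly in time. Equation (5) still holds, with $\zeta=z+\xi$ when $\mu=1$.

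Write $W=|\delta|$ and $S=\sum_\mu\max(\Delta_\mu,0)$. For $p\ge2$ and $0<\theta\le1$, we claim that on $\mathcal E$

$$P\,\mathbb E[W_+^p-W^p\mid\text{past}]\le(\beta^2W^2+S)^{p/2}-\big(1+\lambda p-C(\theta+\alpha)\big)W^p+C_\theta(1+|z|^p). \tag{7}$$

First omit $\zeta$. Discounting contributes $(-\lambda p+o(1))W^p$. By convexity, the jumps contribute

$$\sum_\mu\big[(\beta^2W^2+\Delta_\mu)^{p/2}-\beta^pW^p\big]\le(\beta^2W^2+S)^{p/2}-\beta^pW^p .$$

Now restore $\zeta$. For each $\mu\ne1$, a second-order Taylor expansion and (6) add at most $C(1+W)^p/N$. For $\mu=1$, use $(b+|\zeta|)^p\le(1+\theta)b^p+C_\theta|\zeta|^p$. This proves (7).

**Lemma 3.** *For every $\alpha,p,\tau$, the $p$-th moments on $\mathcal E$ of $W(t)$, $x_\mu(t)$ and $R(t)$ are bounded uniformly in $P$, $\mu$ and $t\le\tau P$. With probability tending to one, $|x_\mu(t)|\le P^{1/4}$ for all such $\mu,t$.*

*Proof.* By (2), $S\le(1+\Lambda)^2W^2$. So (7) and Gronwall's inequality bound the moments of $W$. We have $x_1=\delta_1$, and when $\mu(t)=1$,

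$$|R|\le|z|+|\xi|+\Lambda W. \tag{8}$$

Symmetry between the patterns gives the other moment bounds. The last claim follows from $p=12$ and a union bound. ∎

### 4.2 The spread of the scores

Let $b$ be either zero or a fixed multiple of $d$, and set $Q=|x-b|^2/P$. Then

$$P(Q_+-Q)=-\frac{2\lambda}P\,x\cdot(x-b)+\frac{\lambda^2}{P^2}|x|^2+2(\beta x_\mu-b_\mu)R+R^2 .$$

By Lemma 3 and the bounded moments of $d_\mu$, this has bounded second moment on $\mathcal E$. Its conditional mean, up to $O(1/P)$ in $L^1$, is

$$\mathcal D(x)=\frac{2(x-b)\cdot(D(x)-\lambda x)+|D(x)|^2}{P}+v(x).$$

The martingale part of $Q$ over $\tau P$ steps therefore has variance $O(1/P)$. By Doob's inequality,

$$Q(t)=Q(0)+\frac1P\sum_{t'<t}\mathcal D(x(t'))+o(1) \tag{9}$$

in probability, uniformly for $t\le\tau P$. In particular, with probability tending to one, $Q$ does not cross a fixed interval against the sign of $\mathcal D$.

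Put $\bar g=\min(\gamma,\gamma_c)$. Call $x$ *regular* if, for all $\tilde x$ within distance $P^{1/4}$ of $x$ and all $\mu$,

$$0\le H(\tilde x)\le(\bar g+C\eta)I,\qquad |H(\tilde x)e_\mu-\bar ge_\mu|\le C\eta. \tag{10}$$

When $\gamma<\gamma_c$, we also require $\|H(\tilde x)-\gamma I\|\le C\eta$.

**Lemma 4.** *Let $\gamma\ne\gamma_c$ and let $\alpha$ be small. There is $\tau_0=\tau_0(\alpha)$ such that, for every $\tau$, with probability tending to one, $x(t)$ is regular for all $\tau_0P\le t\le\tau P$. If $\gamma<\gamma_c$, we may take $\tau_0=0$.*

*Proof.* By Lemma 3, we may use (4) while $\rho\le\rho_{\max}$. Define

$$\chi(\rho)=g^2-2g-2\lambda=(g-\gamma_c)(g+\gamma_c-2),\qquad g=g(\rho).$$

It has the sign of $g-\gamma_c$.

*Case $\gamma<\gamma_c$.* Take $b=0$. By (4),

$$\mathcal D=\chi(\rho)\rho^2+O(\eta\rho^2+\sqrt\alpha\rho+\alpha).$$

Since $\chi(0)<0$, we have $\mathcal D\le-c\rho^2+C\alpha$ for $\rho$ below a small constant. By (9), $\rho^2$ stays $O(\alpha)$. Regularity follows from (4).

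*Case $\gamma>\gamma_c$.* Take $b=(\gamma-1)d/(\gamma^2-\gamma-\lambda)$. The denominator is positive, and $|b|^2/P=O(\alpha)$. This choice gives the identity

$$2(x-b)\cdot(d-\gamma x-\lambda x)+|d-\gamma x|^2=\chi(0)|x-b|^2+|d-\gamma b|^2 .$$

By (4), $D(x)=d-\gamma x+O((\eta+\rho^2)|x|)$. For small $\rho$, we also have $v=\Gamma h\ge\Gamma$. Hence, when $Q$ is below a small constant $Q_0$,

$$\mathcal D\ge\chi(0)Q+\Gamma-C(\eta+\rho^2)(Q+\alpha)\ge c\alpha .$$

For $Q\ge Q_0$, (4) gives $\mathcal D=\chi(\sqrt Q)Q+O(\eta)$. By Lemma 1, for a sufficiently large constant $C_1$,

$$\mathcal D\ge c\alpha\quad\text{if }\sqrt Q\le\rho_*-C_1\eta,\qquad \mathcal D\le-\eta\quad\text{if }\rho_*+C_1\eta\le\sqrt Q\le\rho_*+1 .$$

By (9), $\sqrt Q$ reaches $\rho_*-C_1\eta$ within $\tau_0P$ steps, with $\tau_0=O(1/\alpha)$. It then stays within $2C_1\eta$ of $\rho_*$. Thus $g(\rho)=\gamma_c+O(\eta)$ and $g_2(\rho)<0$.

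The rank-one term in (4) is therefore negative semidefinite. Each of its columns has norm $O(P^{-1/4})$. This proves (10). ∎

## 5 The tails of the returns

### 5.1 The upper bound

For $\gamma>\gamma_c$ we have $\kappa=2$, and (3) is the required bound.

Suppose $\gamma<\gamma_c$, and put $m_0=\max(1,\gamma-1)$. Use the two copies of Section 4.1. If $x$ is regular and $W\le P^{1/4}$, then $\phi=\gamma\delta+\omega$ with $|\omega|\le C\eta W$. Hence

$$\Delta_\mu\le\big((m_0+\lambda/P)|\delta_\mu|+|\omega_\mu|\big)^2-\beta^2\delta_\mu^2 .$$

The right side is nonnegative, so summing gives $\beta^2W^2+S\le(m_0+C\eta)^2W^2$.

Now take expectations in (7) with $\theta=\eta$. The exceptional states contribute $o(1)$, by Lemmas 3 and 4 and Cauchy–Schwarz. We obtain

$$P\,\mathbb E[W_+^p-W^p;\mathcal E]\le(m_0^p-1-\lambda p+C\eta)\,\mathbb E[W^p;\mathcal E]+C_\alpha .$$

Whenever the coefficient is negative, the $p$-th moment of $W$ is bounded for large $P$ by a constant independent of $\tau$. By (8), so is that of $R$. Thus $F^+(y)=O(y^{-p})$.

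For $2<\gamma<\gamma_c$, the coefficient is negative at $p=\kappa-C'\eta$, with $C'$ large and $\alpha$ small. For $\gamma\le2$, it is negative at any fixed $p\ge2$ once $\alpha$ is small. This proves the upper bounds in Theorem 1.

### 5.2 Amplification of one fluctuation

For the lower bound we compare two copies of the full game which differ in a single trading decision round. Write

$$s=|\delta_1|,\qquad w^2=\sum_{\mu\ne1}\delta_\mu^2 .$$

We must show that the difference can grow along pattern 1 before it leaks into the other patterns.

Fix constants $K\ge1$, $m_1>1$ and $B,B'\ge0$. Call $x$ *good* if $h(x)\ge2$ and, whenever $s\ge1$, $Kw^2\le s^2$ and $|\delta|\le P^{1/4}$,

$$\operatorname{sign}(\delta_1)\,\phi_1\ge(1+m_1)s,\qquad \sum_{\mu\ne1}\big(\Delta_\mu+\mathbb E[\zeta^2\mid\mu]\big)\le Bw^2+B's^2. \tag{11}$$

**Lemma 5.** *Suppose there is $\tau_0$ such that, for every $\tau$, with probability tending to one, $x(t)$ is good for all $\tau_0P\le t\le\tau P$. Suppose also that $p>2$ satisfies*

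$$m_1^{p-2}(m_1^2-1)>B+KB',\qquad m_1^p>1+\lambda p+KB'. \tag{12}$$

*Then $F_k^-(y)\ge c_{\alpha,k}\,y^{-p}/\ln y$ for all sufficiently large $y$.*

*Proof.* We work on $\mathcal E$.

*Step 1: a quantity that grows on average.* Define

$$V(s,w)=s^{p-2}\max(s^2-Kw^2,\,0).$$

It is nondecreasing in $s$ and nonincreasing in $w$, with $V\le s^p$ and $\partial_sV\le ps^{p-1}$. Suppose that $x$ is good, $V\ge1$ and $|\delta|\le P^{1/4}$, so that (11) applies.

If $\mu\ne1$, then $s_+=\beta s$. Dropping the maximum with zero gives

$$\mathbb E[V_+\mid\mu]\ge\beta^pV-\beta^{p-2}Ks^{p-2}\big(\Delta_\mu+\mathbb E[\zeta^2\mid\mu]\big).$$

If $\mu=1$, then $w_+\le w$ and $s_+\ge m_1s-|\zeta|$. By (6),

$$\mathbb E[V_+\mid\mu=1]\ge V(m_1s,w)-o(1)s^p=m_1^{p-2}\big(V+(m_1^2-1)s^p\big)-o(1)s^p .$$

Sum over $\mu$, using (11) and $Ks^{p-2}w^2=s^p-V$:

$$P\,\mathbb E[V_+-V]\ge(m_1^{p-2}-1-\lambda p+B)V+\big(m_1^{p-2}(m_1^2-1)-B-KB'-o(1)\big)s^p .$$

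By (12), the last coefficient is positive, so we may replace $s^p$ by $V$. For some $c_1>0$, this gives

$$P\,\mathbb E[V_+-V]\ge\big(m_1^p-1-\lambda p-KB'-o(1)\big)V\ge c_1V. \tag{13}$$

*Step 2: the initial fluctuation.* Fix $t_0$ with $\tau_0P\le t_0=O(P)$. Let $\sigma$ be the first time from $t_0$ onward at which pattern 1 occurs. Run two copies with identical randomness, except that they use independent uniforms at time $\sigma$. Each copy has the law of the game, and $\delta(\sigma+1)=(\xi-\xi')e_1$.

Let $\mathcal S$ be the event that $\mathcal E$ holds, $\sigma<t_0+P$, $x(\sigma)$ is good, and $2\le|\xi-\xi'|\le3$. At a good state, $v$ lies between $2\Gamma$ and $\Gamma G/4$. By the Gaussian approximation of Section 3.3, $\Pr[\mathcal S]\ge c_0(\alpha)>0$ for large $P$. On $\mathcal S$ we have $V(\sigma+1)\ge4$.

*Step 3: reaching a high level.* Set

$$J=2+2\Lambda,\qquad y'=2G\sqrt\alpha\,y,\qquad Y=J^{2k}(y'+1),\qquad L=\lceil(p/c_1)\ln Y\rceil .$$

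Take $y$ large enough that $y'\ge3$. Starting from time $\sigma+1$, stop as soon as one of the following occurs:

1. $V<1$.
2. $s\ge Y$.
3. $x$ is not good.
4. A further occurrence of pattern 1 has produced $|\zeta|>1$.
5. $LP$ steps have elapsed.

Before stopping, $|\delta|\le\sqrt2Y$, so (13) applies. The stopped process $(1+c_1/P)^{-(t-\sigma-1)}V(t)$ is therefore a submartingale. Except in case 4, one step multiplies $s$ by at most $J$, so the final value of $V$ is at most $(JY)^p$.

Case 3 contributes $o(1)$ to the final expectation, by hypothesis. So does case 4, by (6) and because pattern 1 occurs on average at most $L$ times. Let $\mathcal H$ be the event that case 2 occurs without case 4. Optional stopping gives

$$4\le1+Y^pe^{-c_1L}+(JY)^p\Pr[\mathcal H\mid\mathcal S]+o(1).$$

By the choice of $L$, we have $\Pr[\mathcal H\mid\mathcal S]\ge(JY)^{-p}$ for large $P$.

*Step 4: counting large returns.* The variable $s$ can increase only when pattern 1 occurs. On $\mathcal H$, it first reaches the levels $J^j(y'+1)$, for $j=1,\dots,2k$, at $2k$ distinct occurrences. Just before each of them $s\ge y'+1$. Hence, by (11),

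$$|R-R'|=|-\phi_1+\zeta|\ge2s-1>2y'.$$

At each of these times one of the two returns exceeds $y'$ in size. So one copy has at least $k$ such returns, each of which has $|A|>y\sqrt N$.

All of them lie in the interval $\mathcal I=[t_0,t_0+(L+2)P)$, and $L+2\le\ln^2y$ for large $y$. Since both copies have the law of the game,

$$\sum_{t\in\mathcal I}\Pr[B_k(t,y),\ \mu(t)=1]\ge\tfrac12c_0(JY)^{-p}.$$

Sum over the $P$ patterns by symmetry, divide by $(L+2)P$, and average over successive intervals. As $Y=O(y)$ and $L=O(\ln y)$, the lemma follows. ∎

### 5.3 The crowded market

We now complete the proof of Theorem 1. Take $K=1$, so that $w\le s$, and let $x$ be regular. Then $h(x)\ge2$ for small $\alpha$, and $\bar H$ satisfies (10) with $\bar g=1+m$.

It follows that $\phi_1=(1+m)\delta_1+O(\eta s)$. Also $\|\beta I-\bar H\|\le m+C\eta$, and the off-diagonal part of $\bar He_1$ has norm at most $C\eta$. Therefore

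$$\sum_{\mu\ne1}(\beta\delta_\mu-\phi_\mu)^2\le\big((m+C\eta)w+C\eta s\big)^2\le m^2w^2+C\eta s^2 .$$

By (6), the noise terms sum to at most $C\alpha s^2$. Thus (11) holds with

$$m_1=m-C\eta,\qquad B=m^2-1,\qquad B'=C\eta .$$

For $p\in[\kappa,\kappa+1]$, the two conditions in (12) follow from

$$(m^{p-2}-1)(m^2-1)>C\eta,\qquad \psi(p)>C\eta .$$

Since $\kappa\ge2$ and $\psi'(\kappa)>0$, both hold at $p=\kappa+C'\eta$, with $C'$ large and $\alpha$ small. Lemmas 4 and 5 now give the lower bound. The constants and the logarithm are absorbed by increasing $C$. ∎

### 5.4 Short memory at any crowding

To prove Theorem 2, take $b=0$ in (9). For $\lambda\ge1$, (2) gives

$$\mathcal D\le-2\lambda\rho^2+2\Lambda\rho+\Lambda^2+\Gamma G/4\le-\lambda\rho^2+C_2,$$

with $C_2$ independent of $\lambda$. Hence $\rho^2\le2C_2/\lambda$ throughout $t\le\tau P$, with probability tending to one.

Since $|f''|\le1$, we have $h(x)\ge\gamma-G\|\mathbf a\|\rho/\sqrt N$. For large $\lambda$, it follows that $h\ge g_0:=(\gamma+2)/2>2$ at every point within $P^{1/4}$ of the trajectory.

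When $Kw^2\le s^2$, this gives

$$\operatorname{sign}(\delta_1)\,\phi_1\ge(g_0-\Lambda/\sqrt K)\,s .$$

Choose $K$ so large that $m_1=g_0-1-\Lambda/\sqrt K>1$. By (2) and (6), the second part of (11) holds with $B=0$ and a finite $B'$.

Both conditions in (12) then hold for large $p$. Lemma 5 gives the lower bound, after increasing $p$ by one, and (3) gives the upper bound. ∎

## 6 Conclusion

We have shown that fat tails in the GCMG with discounted scores need neither finite size nor fine tuning. They arise when a pattern recurs before the agents have forgotten their over-reaction to it. This agrees with two observations in [5]: large moves are tied to one pattern, and averaging over patterns before updating removes the power law.

In the crowded market we obtained the exponent (1) with error $O(\sqrt\alpha\ln(1/\alpha))$. We showed that feedback holds it at 2 beyond $\gamma_c$, and that bursts of large returns have the same exponent as single ones.

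The results have definite limits. They concern the reduced game of [3,5], with random information and linear payoffs, and omit the wealth dynamics and market-maker of [2]. They require a finite learning rate, so the deterministic agents simulated in [5] are not covered. The infinite-size limit is taken before the long-time limit, and we make no claim about the opposite order. The clustering proved here concerns extreme returns. The decay of the volatility and volume autocorrelations, and the exact exponent at fixed $\alpha$, are left open.
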